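\documentclass[a4paper,UKenglish]{lipics-v2021}
\usepackage{amsmath,amssymb}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\EA}{\exists\forall_{\leq}\R}
\renewcommand{\Re}{\operatorname{Re}}

\title{A Short Proof of Completeness for the Compact Escape Problem}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{}
\ccsdesc[500]{Theory of computation~Logic and verification}
\keywords{Linear dynamical systems, termination, theory of the reals}
\nolinenumbers
\hideLIPIcs

\begin{document}
\maketitle

\begin{abstract}
The Compact Escape Problem asks whether every orbit of a rational matrix
leaves a given compact semialgebraic set. D'Costa, Lefaucheux, Neumann,
Ouaknine, and Worrell proved it complete for the $\exists\forall$-theory of
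the reals with non-strict inequalities. We give a short proof of their
theorem. Its only advanced ingredient is singly exponential quantifier
elimination. Neither reduction computes with algebraic numbers, and an
elementary argument replaces Masser's bound on multiplicative relations.
\end{abstract}

\section{Introduction}

A square matrix $A$ defines a discrete-time linear dynamical system on
$\R^n$, whose orbits are the sequences $x,Ax,A^2x,\dots$. A basic liveness
question is whether every orbit that starts in a given region $K$ leaves it
at some time. In the language of programs, one asks whether the loop
``while $x\in K$ do $x:=Ax$'' always terminates. Decidability is due to
Tiwari and Braverman for polyhedral regions~\cite{Tiwari,Braverman}, and to
Neumann, Ouaknine, and Worrell for compact semialgebraic ones~\cite{NOW20}.

The complexity of the compact case was determined by D'Costa, Lefaucheux,
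Neumann, Ouaknine, and Worrell~\cite{DLNOW21}. They showed it complete for
the class $\EA$, which is defined by the real $\exists\forall$-sentences
with neither negations nor strict inequalities. Their proof passes between
three fragments of the theory of the reals, and lowers degrees by a
continuity argument in the Hausdorff metric. It draws on quantifier
elimination, Vorobjov's radius bound, the density of primes in arithmetic
progressions, Kronecker's theorem, Cai's algorithm for the Jordan normal
form~\cite{Cai}, and Masser's bound on multiplicative
relations~\cite{Masser}. Schaefer and \v{S}tefankovi\v{c}~\cite{SS24} later
used Solern\'o's effective \L{}ojasiewicz inequality~\cite{Solerno} to show
that the restriction on the inequalities does not affect the class.

We give a shorter proof of the completeness theorem, assuming none of the
results of \cite{DLNOW21} or \cite{SS24}. Of the tools just listed we keep
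quantifier elimination and Kronecker's theorem. Everything else that we use
is elementary.

\subsection{Overview}

An instance of the \emph{Compact Escape Problem (CEP)} consists of a matrix
$A\in\Q^{n\times n}$ and a formula $\Phi$, built with $\land$ and $\lor$ from
atoms $P\leq0$, where $P\in\Z[x_1,\dots,x_n]$. Each $P$ is given as a list
of monomials, with binary coefficients and unary exponents. The set
$K\subseteq\R^n$ defined by $\Phi$ is promised to be compact. Call $x$
\emph{trapped} if $A^kx\in K$ for all $k\geq0$. The instance is positive if
no point is trapped.

\begin{theorem}[\cite{DLNOW21}]\label{thm:main}
CEP is complete for $\EA$. More precisely, the existence of a trapped point
and the truth of a $\Sigma_{2,\leq}$-sentence reduce to each other under
polynomial-time many-one reductions.
\end{theorem}

As in \cite{DLNOW21}, true sentences correspond to negative instances. The
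proof has three steps.

First, we bring an arbitrary $\exists\forall$-sentence into a form with
non-strict inequalities, degree at most five, and a bounded existential
witness. This one normal form serves both reductions. The idea of removing
strict inequalities by a \L{}ojasiewicz-type estimate is from \cite{SS24};
we read the estimate directly off quantifier elimination.

Secondly, we prove hardness. Following \cite{DLNOW21}, we simulate universal
quantifiers by independent rotations. We let a universal variable be the
\emph{slope} of a point on a circle. It then ranges over all of $\R$, so no
bound on the universal quantifiers has to be proved.

Thirdly, we prove membership, which is where we depart most from earlier
work. Instead of computing a Jordan basis and a lattice of multiplicative
relations, we let the sentence guess some eigenvectors and a list of numbers
on the unit circle. The only relations that it mentions are those of the
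form $\lambda_a\lambda_b=\lambda_c$ within the list. Any successful guess
yields a trapped point, so the sentence need not check that it has found all
relations. Dirichlet's approximation theorem shows that a list of polynomial
length is enough.

\section{Preliminaries}

\subsection{Fragments of the theory of the reals}

Formulas are interpreted in $\R$. Their atoms compare terms, built with $+$
and $\times$ from variables and binary integer constants, by $<$ or $\leq$.
A \emph{$\Sigma_2$-sentence} has the form $\exists X.\,\forall Y.\,\Phi(X,Y)$,
where $X$ and $Y$ are vectors of variables and $\Phi$ is quantifier-free. It
is a \emph{$\Sigma_{2,\leq}$-sentence} if $\Phi$ uses only $\land$, $\lor$,
and $\leq$. An equation abbreviates two non-strict inequalities. The class
$\EA$ consists of the problems that reduce in polynomial time to the truth
of $\Sigma_{2,\leq}$-sentences. We write $\|\cdot\|$ for the Euclidean norm
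and $\|\cdot\|_\infty$ for the maximum norm.

The following normal form is proved in Section~\ref{sec:normal}. The
equivalence of $\Sigma_2$ and $\Sigma_{2,\leq}$ that it contains was first
shown in \cite{SS24}.

\begin{theorem}\label{thm:normal}
From a $\Sigma_2$-sentence one can compute in polynomial time an integer $N$
in unary and a $\Sigma_{2,\leq}$-sentence $\exists W.\,\forall Y.\,\Psi(W,Y)$
with the same truth value, such that:
\begin{enumerate}
\item the atoms of $\Psi$ have degree at most $5$;
\item if the sentence is true, then it has a witness $W$ with
$\|W\|^2\leq 2^{2^N}$.
\end{enumerate}
\end{theorem}

\subsection{Mathematical tools}

The atoms of a formula of length $s$ have degree at most $s$ and
coefficients of bitsize $O(s)$. Singly exponential quantifier elimination
therefore has the following consequence.

\begin{theorem}[{\cite[Theorem 14.16]{BPR}}]\label{thm:qe}
There is a polynomial $p$ with coefficients in $\N$ such that every prenex
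formula of length $s$ with at most two blocks of quantifiers is equivalent
to a quantifier-free formula whose polynomials have degree at most
$2^{p(s)}$ and integer coefficients of absolute value at most $2^{2^{p(s)}}$.
\end{theorem}

We combine this with two simple facts. If a set is defined by sign
conditions on finitely many real polynomials, then each of its boundary
points is a zero of one of them that is not identically zero; otherwise all
signs would be constant near that point. And by Cauchy's bound, the roots of
$a_du^d+\dots+a_0$, where $a_d\neq0$, have modulus at most
$1+\max_i|a_i/a_d|$.

Let $\T$ be the unit circle in $\C$. For $\lambda\in\T^m$ and
$\beta\in\Z^m$, write
$\lambda^\beta=\lambda_1^{\beta_1}\cdots\lambda_m^{\beta_m}$. The group of
\emph{relations} of $\lambda$ is
\[
  L(\lambda)=\{\beta\in\Z^m \mid \lambda^\beta=1\}.
\]
We need two classical theorems on Diophantine approximation~\cite{Cassels}.
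The multiplicative form of the second can be found in
\cite[Corollary 3.1]{OW14}.

\begin{theorem}[Dirichlet]\label{thm:dirichlet}
For all reals $\xi_1,\dots,\xi_d$ and every positive integer $Q$ there is an
integer $1\leq k\leq Q^d$ such that each $k\xi_j$ is within $1/Q$ of an
integer.
\end{theorem}

\begin{theorem}[Kronecker]\label{thm:kronecker}
Let $\lambda\in\T^m$ have algebraic entries, and let $z\in\T^m$ satisfy
$z^\beta=1$ for all $\beta\in L(\lambda)$. Then some subsequence of
$(\lambda_1^k,\dots,\lambda_m^k)_{k\in\N}$ converges to $z$.
\end{theorem}

\section{Proof of Theorem~\ref{thm:normal}}\label{sec:normal}

A polynomial that is positive everywhere can still tend to zero at infinity.
The first lemma limits how fast. Its proof is the classical elimination
argument for such estimates (cf.~\cite{Hormander}), with the degrees
recorded.

\begin{lemma}\label{lem:decay}
From $f\in\Z[X,Y]$ one can compute in polynomial time an integer $E$ in
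unary with the following property. If $x$ is a real vector and $f(x,Y)>0$
for all $Y$, then there is $c\in\R$ such that
\[
  (c^2+\|Y\|^2)^{2^E}f(x,Y)\geq1\qquad\text{for all }Y.
\]
\end{lemma}
\begin{proof}
Let $s$ be the length of the formula
$\exists Y.\,(\|Y\|^2\leq r\land u\,f(X,Y)\leq1)$, and put $D=2^{p(s)}$.
Given $x$, define $g(r)=\max\{1/f(x,Y)\mid\|Y\|^2\leq r\}$ for $r\geq0$.
Eliminate the quantifier and then substitute $x$ for $X$. This describes the
set $\{(r,u)\mid r\geq0,\ u\leq g(r)\}$ by finitely many real polynomials of
degree at most $D$.

Each $(r,g(r))$ is a boundary point of that set. It is therefore a zero of
one of these polynomials, say $\sum_{i\leq d}a_i(r)u^i$, with $a_d$ not
identically zero. For each of the finitely many candidates we have
$a_d(r)\neq0$ for large $r$, and $a_i(r)/a_d(r)=O(r^D)$. Cauchy's bound gives
$g(r)=O(r^D)$, so there is $c$ with $g(r)\leq r^{2D}$ for all $r\geq c^2$.
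Now take $r=c^2+\|Y\|^2$ and $E=p(s)+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:normal}]
Let the sentence be $\exists X.\,\forall Y.\,\Phi$. We start with a standard
reduction to one quartic (cf.~\cite[Lemma 3.2]{SS17}). Write $\lnot\Phi$
without negations. Using fresh variables $z$, replace the atoms $t\leq0$ by
$t+z^2=0$ and the atoms $t<0$ by $tz^2+1=0$. Merge disjunctions of equations
by products, and conjunctions by sums of squares, to obtain one arithmetic
circuit. Introduce a variable and an equation of degree at most two for each
gate, require the output to be zero, and add up the squares of all these
equations. The result is a polynomial $f\geq0$ of degree at most $4$ such
that $\lnot\Phi$ holds exactly when $f$ vanishes for some values of the new
variables. After adding these variables to $Y$, the sentence reads
$\exists X.\,\forall Y.\,f(X,Y)>0$.

By Lemma~\ref{lem:decay} this is equivalent to
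\begin{equation}\label{eq:decay}
  \exists X,c.\ \forall Y.\quad (c^2+\|Y\|^2)^{2^E}f(X,Y)\geq1 .
\end{equation}
We claim that \eqref{eq:decay} is in turn equivalent to
\begin{equation}\label{eq:normal}
  \exists X,c.\ \forall Y,t_0,\dots,t_E.\quad
  t_0\leq c^2+\|Y\|^2\ \lor\ \bigvee_{j<E}t_{j+1}\leq t_j^2\ \lor\
  t_Ef(X,Y)\geq1 .
\end{equation}
Fix $X,c,Y$ and put $\rho=(c^2+\|Y\|^2)^{2^E}$. As $(t_0,\dots,t_E)$ runs
through the tuples that falsify all disjuncts but the last, $t_E$ runs
through $(\rho,\infty)$. The claim follows, since $tf\geq1$ holds for all
$t>\rho$ if and only if $\rho f\geq1$. Thus \eqref{eq:normal} is a
$\Sigma_{2,\leq}$-sentence of degree at most $5$ with the right truth value.
Rename it $\exists W.\,\forall Y.\,\Psi(W,Y)$.

It remains to bound the witness. Let $s$ be the length of the formula
$\exists W.\,\forall Y.\,(\|W\|^2\leq r\land\Psi(W,Y))$. If the sentence is
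true, then the values of $r$ that satisfy this formula form a half-line
extending to $+\infty$. By Theorem~\ref{thm:qe}, its endpoint is a root of a
non-zero integer polynomial with coefficients bounded by $2^{2^{p(s)}}$. The
endpoint is therefore at most $1+2^{2^{p(s)}}$, which is less than $2^{2^N}$
for $N=p(s)+1$.
\end{proof}

\section{The complexity of the Compact Escape Problem}

We begin with hardness. The independent rotations come from the device that
G\"odel used to produce coprime integers for his $\beta$-function.

\begin{lemma}\label{lem:rotations}
From $m$ in unary one can compute in polynomial time a tuple $q\in\T^m$,
with entries in $\Q(i)$, such that $L(q)=\{0\}$.
\end{lemma}
\begin{proof}
Put $c=(2m)!$ and $g_j=1+jci$ for $j=\pm1,\dots,\pm m$. These Gaussian
integers are not units. They are pairwise coprime: a common prime factor of
$g_j$ and $g_k$, for $j\neq k$, would divide $(j-k)c$, hence $c^2$, hence
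$c$, hence $1$. Let $q_j=g_j/g_{-j}\in\T$ for $1\leq j\leq m$. If
$q^\beta=1$, then counting the occurrences of a prime factor of $g_j$ shows
that $\beta_j=0$.
\end{proof}

\begin{theorem}\label{thm:hard}
From a $\Sigma_2$-sentence one can compute in polynomial time an instance of
CEP that has a trapped point if and only if the sentence is true.
\end{theorem}
\begin{proof}
Take $N$ and $\exists W\in\R^n.\,\forall Y\in\R^m.\,\Psi(W,Y)$ from
Theorem~\ref{thm:normal}. The degree is bounded, so we can write each atom
in polynomial time as $P(W,Y)\leq0$, with $P$ a list of monomials. Let
$Z=(u_1+iv_1,\dots,u_m+iv_m)$, and obtain $\widehat\Psi(W,Z)$ from $\Psi$ by
replacing each $P$ with
\[
  \widehat P=(u_1\cdots u_m)^6\,P(W,\,v_1/u_1,\dots,v_m/u_m).
\]
This is a polynomial with as many monomials as $P$, and it is divisible by
every $u_j$. If some $u_j$ is zero, then all atoms of $\widehat\Psi$ are
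true, and so $\widehat\Psi$ is true. Otherwise $\widehat\Psi$ is equivalent
to $\Psi(W,v_1/u_1,\dots,v_m/u_m)$. Every real number is the slope of a
point of $\T$, so for all $W$ we have
\begin{equation}\label{eq:torus}
  \forall Y\in\R^m.\,\Psi(W,Y)\quad\Longleftrightarrow\quad
  \forall Z\in\T^m.\,\widehat\Psi(W,Z).
\end{equation}

Let $K$ consist of the points $(W,R,Z)\in\R^n\times\R^{N+1}\times\C^m$ that
satisfy
\[
  r_0=2,\quad r_{j+1}=r_j^2\ \ (j<N),\quad \|W\|^2\leq r_N,\quad
  Z\in\T^m,\quad\widehat\Psi(W,Z).
\]
These conditions force $r_N=2^{2^N}$, and $K$ is closed and bounded. Let $A$
fix $W$ and $R$ and multiply the $j$-th entry of $Z$ by $q_j$, with $q$ as
in Lemma~\ref{lem:rotations}. In real coordinates $A$ is a rational matrix.

By Theorem~\ref{thm:kronecker}, the orbit of a point $(W,R,Z)\in K$ is dense
in $\{(W,R)\}\times\T^m$. Since $K$ is closed, the point is trapped exactly
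when this whole torus lies in $K$. By \eqref{eq:torus}, a trapped point thus
exists exactly when the sentence has a witness with $\|W\|^2\leq2^{2^N}$,
that is, when the sentence is true.
\end{proof}

We turn to membership. Fix $A\in\Q^{n\times n}$. Compute in polynomial time
an integer $H\geq2$ such that $HA$ has integer entries and all eigenvalues
of $A$ have modulus at most $H$; a large enough multiple of a common
denominator will do. Put
\[
  Q=30nH^2,\qquad B=Q^{n^2+n}.
\]
The bitsize of $B$ is polynomial in that of $A$.

The next lemma takes the place of Masser's theorem. The known bounds of this
kind~\cite{vdPL,Masser} are sharper and more general, and use lower bounds
for heights. We avoid these by making the arguments of all conjugates small,
in the spirit of Schinzel and Zassenhaus~\cite{SZ}. A product of eigenvalues
may have exponentially many conjugates, but each of them is again a product
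of eigenvalues. So only $n^2$ angles have to be controlled.

\begin{lemma}\label{lem:short}
Let $\lambda\in\T^m$, $m\leq n$, be a tuple of eigenvalues of $A$. Then
$L(\lambda)$ is generated by its elements of maximum norm at most $B$.
\end{lemma}
\begin{proof}
Let $\beta\in L(\lambda)$ with $b=\|\beta\|_\infty>B$. By induction on $b$,
it suffices to find $\gamma\in L(\lambda)$ with $\|\gamma\|_\infty\leq B$
and $\|\beta-\gamma\|_\infty<b$.

Write each non-zero eigenvalue $\mu$ of $A$ as
$|\mu|\exp(2\pi i\theta_\mu)$ with $0\leq\theta_\mu<1$. Apply
Theorem~\ref{thm:dirichlet} to the numbers $\beta_j/b$ and
$\theta_\mu\beta_j/b$, of which there are at most $n+n^2$. We obtain
$1\leq k\leq B$ and an integer vector
\[
  \gamma=k\beta/b+\varepsilon,\qquad\|\varepsilon\|_\infty\leq1/Q,
\]
such that every $\gamma_j\theta_\mu$ is within $2/Q$ of an integer. Then
$\|\gamma\|_\infty\leq k\leq B$ and
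$\|\beta-\gamma\|_\infty\leq b-k+1/Q<b$. It remains to show that
$\alpha=\lambda^\gamma$ equals $1$. Observe that
$b\varepsilon=b\gamma-k\beta$ is an integer vector, and that
\begin{equation}\label{eq:power}
  \alpha^b=\lambda^{b\varepsilon},\qquad
  \textstyle\sum_j|b\varepsilon_j|\leq nb/Q\leq b.
\end{equation}

\emph{The number $H\alpha$ is an algebraic integer.} Both $\lambda_j$ and
$\lambda_j^{-1}=\overline{\lambda_j}$ are eigenvalues of $A$. So
$H\lambda_j^{\pm1}$ are eigenvalues of an integer matrix, and hence
algebraic integers. By \eqref{eq:power}, $(H\alpha)^b$ is a product of such
numbers and of factors $H$. It is thus an algebraic integer, and so is
$H\alpha$.

\emph{Every conjugate of $\alpha$ is close to $1$.} Let $\sigma$ be an
automorphism of $\overline{\Q}$. The numbers $\sigma(\lambda_j)^{\pm1}$ are
eigenvalues of $A$, so $1/H\leq|\sigma(\lambda_j)|\leq H$. Applying $\sigma$
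to \eqref{eq:power} gives
$\bigl|\ln|\sigma(\alpha)|\bigr|\leq(n/Q)\ln H$. By the choice of $\gamma$,
the product $\sigma(\alpha)=\prod_j\sigma(\lambda_j)^{\gamma_j}$ has an
argument of absolute value at most $4\pi n/Q$. Hence
$\sigma(\alpha)=\exp(w)$ with
\[
  |w|\leq(\ln H+4\pi)\,n/Q<1/(2H),
\]
and therefore $|\sigma(\alpha)-1|\leq2|w|<1/H$.

All conjugates of the algebraic integer $H(\alpha-1)$ thus have modulus less
than $1$. Their product is a rational integer, so it is zero, and $\alpha=1$.
\end{proof}

\begin{remark}
Exponentially long relations do occur. With $q$ as in
Lemma~\ref{lem:rotations}, the relations of
$(q_1,\,q_2q_1^{-2},\dots,q_mq_{m-1}^{-2},\,q_m)$ are the multiples of
$(2^{m-1},\dots,2,1,-1)$. The polynomial bound on the entries of a basis
stated in the July 2021 version of \cite{DLNOW21} therefore fails when $m$
grows; the exponential dependence is recorded in \cite{DLNOW22}. The next
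lemma deals with long relations by cutting them into single multiplications.
\end{remark}

For $\lambda,z\in\T^M$, say that $z$ is \emph{compatible} with $\lambda$ if
\[
  \lambda_a\lambda_b=\lambda_c\ \Longrightarrow\ z_az_b=z_c
  \qquad\text{for all }a,b,c\in\{1,\dots,M\}.
\]

\begin{lemma}\label{lem:extend}
From $A$ one can compute in polynomial time an integer $M$ in unary with the
following property. Every tuple $\lambda\in\T^m$, $m\leq n$, of eigenvalues
of $A$ extends to a tuple $\lambda'\in\T^M$ such that each $z$ compatible
with $\lambda'$ satisfies $(z_1,\dots,z_m)^\beta=1$ for all
$\beta\in L(\lambda)$.
\end{lemma}
\begin{proof}
Put $\ell=\lceil\log_2(2B+1)\rceil$ and $M=7n^3\ell^2$. By
Lemma~\ref{lem:short}, $L(\lambda)$ has an inclusion-minimal generating set
$G$ that consists of $r\leq(2B+1)^n$ vectors of maximum norm at most $B$.
The $2^r$ subset sums of $G$ are distinct, since otherwise one generator
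would be an integer combination of the others. Hence
$2^r\leq(2rB+1)^n\leq(2B+1)^{n(n+1)}$, and $r\leq n(n+1)\ell$.

Append to $\lambda$ the numbers $1,\lambda_1^{-1},\dots,\lambda_m^{-1}$. For
each $\beta\in G$, the square-and-multiply method computes $\lambda^\beta$
from the numbers now listed in at most $(n+1)\ell$ multiplications. Append
the results of all these multiplications. The list then has at most
$2n+1+n(n+1)^2\ell^2\leq M$ entries. Pad it with ones to obtain $\lambda'$.

Let $z$ be compatible with $\lambda'$. Wherever $\lambda'_c=1$ we have
$z_c^2=z_c$, and so $z_c=1$. It follows that $z$ has the entry $z_j^{-1}$ in
the position where $\lambda_j^{-1}$ was appended. By induction along the
computation of $\lambda^\beta$, the entry of $z$ in the position of its
final result is $(z_1,\dots,z_m)^\beta$. That result is $1$, so this entry
is $1$. This proves the assertion for $\beta\in G$, and hence for all of
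$L(\lambda)$.
\end{proof}

\begin{theorem}\label{thm:member}
From an instance of CEP one can compute in polynomial time a
$\Sigma_2$-sentence that is true if and only if the instance has a trapped
point.
\end{theorem}
\begin{proof}
With $M$ from Lemma~\ref{lem:extend}, the sentence is
\begin{equation}\label{eq:member}
\begin{aligned}
  &\exists\lambda\in\T^M.\ \exists v_1,\dots,v_M\in\C^n.\
   \forall z\in\T^M.\\
  &\qquad\bigwedge_{j=1}^M Av_j=\lambda_jv_j\ \land\
  \Bigl(z\text{ is compatible with }\lambda\ \to\
  \Re\sum_{j=1}^Mz_jv_j\in K\Bigr).
\end{aligned}
\end{equation}
The vectors $v_j$ are allowed to be zero. Compatibility is a conjunction of
$M^3$ implications between quadratic equations, and membership in $K$ is
expressed by substitution into $\Phi$. On splitting complex variables into
real and imaginary parts and clearing the denominators of $A$, we obtain a
$\Sigma_2$-sentence in polynomial time.

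Suppose that \eqref{eq:member} holds, and put $x=\Re\sum_jv_j$. For every
$k\geq0$ the tuple $(\lambda_1^k,\dots,\lambda_M^k)$ is compatible with
$\lambda$. Hence $A^kx=\Re\sum_j\lambda_j^kv_j\in K$, and $x$ is trapped.

Conversely, let $x$ be trapped, and decompose it along the generalised
eigenspaces of $A$ in $\C^n$. The orbit of $x$ is bounded, so the orbit of
each component is bounded. Components for eigenvalues of modulus less than
$1$ tend to zero. A non-zero component $v$ for an eigenvalue $\mu$ with
$|\mu|\geq1$ satisfies $\|A^kv\|=\Theta(k^d|\mu|^k)$, where $d$ is maximal
with $(A-\mu I)^dv\neq0$. Boundedness forces $|\mu|=1$ and $d=0$. Thus
\[
  A^kx=\sum_{j=1}^m\lambda_j^kv_j+o(1)\qquad(k\to\infty)
\]
for some $m\leq n$, eigenvalues $\lambda_j\in\T$, and corresponding
eigenvectors $v_j$.

Extend $(\lambda_1,\dots,\lambda_m)$ by Lemma~\ref{lem:extend}, and put
$v_j=0$ for $m<j\leq M$. If $z$ is compatible with the extended tuple, then
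$(z_1,\dots,z_m)$ satisfies all relations of $(\lambda_1,\dots,\lambda_m)$.
By Theorem~\ref{thm:kronecker}, a subsequence of $(A^kx)_k$ converges to
$\sum_jz_jv_j$. As $K$ is a closed subset of $\R^n$, this limit is real and
lies in $K$. So \eqref{eq:member} holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Every $\Sigma_{2,\leq}$-sentence is a $\Sigma_2$-sentence, so
Theorem~\ref{thm:hard} gives one reduction. Theorem~\ref{thm:member}
followed by Theorem~\ref{thm:normal} gives the other.
\end{proof}

\begin{remark}
The bounded fragments studied in \cite{DLNOW21} were not needed, but their
equivalence with $\Sigma_{2,\leq}$ follows at once. In the sentence of
Theorem~\ref{thm:normal}, add existential variables with $2r_0=1$ and
$r_{j+1}=r_j^2$ for $j<N$. Substitute $W'/r_N$ for $W$ and $t_j/(1-t_j^2)$
for $y_j$, and multiply each atom by $r_N^6\prod_j(1-t_j^2)^6$. By the
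argument for \eqref{eq:torus}, the truth value is unchanged when all
variables now range over $[-1,1]$. Hence $\Sigma_2$ reduces to the bounded
non-strict fragment, and every fragment between the two has the same
complexity.
\end{remark}

\end{document}
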